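\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ka}{\mathcal A}
\newcommand{\kc}{\mathcal C}
\newcommand{\kd}{\mathcal D}
\newcommand{\ko}{\mathcal O}
\newcommand{\ku}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
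\newcommand{\GG}{\mathbb G}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The irregularity of Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\geq3$, we prove that an integer $q$ is the dimension of the first Hochschild cohomology of a connected $d$-dimensional Calabi--Yau category if and only if $0\leq q\leq 2d$ and $q\neq 2d-1$. The categories in question are admissible in derived categories of smooth projective varieties. Since odd values occur, the Hochschild numbers of a Calabi--Yau category cannot in general be refined to a Hodge diamond.
\end{abstract}

\maketitle

\section{Introduction}

The derived category of a smooth projective variety $X$ remembers part of the Hodge diamond of $X$. Indeed, by the Hochschild--Kostant--Rosenberg Theorem,
\[
\dim\HH_k(X)=\sum_{i-j=k}h^{i,j}(X).
\]
Whether it remembers the individual Hodge numbers is a well-known problem (see \cite{Ab2,Ko} for recent work). When the canonical bundle is trivial, a natural approach is to look for a definition of Hodge numbers which makes sense for all Calabi--Yau categories. In dimension three such a definition was proposed by Abuaf \cite{Ab1}, using homological units.

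One may then ask whether every Calabi--Yau category has a Hodge diamond with the usual symmetries. The first test is the first Hochschild cohomology. If $X$ has dimension $d$ and trivial canonical bundle, then $\HH^1(X)=H^1(X,\ko_X)\oplus H^0(X,T_X)$ has dimension $2h^{0,1}(X)$. By the Beauville--Bogomolov decomposition \cite{Be}, this is one of $0,2,\ldots,2d-4,2d$. We determine the values which occur for categories.

\smallskip

Following \cite{Ku2,Pe}, a \emph{Calabi--Yau category of dimension $d$} is an admissible subcategory $\kc$ of the derived category of a smooth projective variety whose Serre functor is isomorphic to $[d]$. It is \emph{connected} if $\HH^0(\kc)=\CC$ and $\HH^k(\kc)=0$ for $k<0$. We call
\[
q(\kc):=\dim\HH^1(\kc)
\]
the \emph{irregularity} of $\kc$. For a variety this is twice the classical irregularity.

\begin{thm}\label{thm:main}
Let $d\geq3$ and $q\geq0$ be integers. The following are equivalent:
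\begin{itemize}
\item[(i)] There exists a connected Calabi--Yau category of dimension $d$ and irregularity $q$.
\item[(ii)] $q\leq 2d$ and $q\neq 2d-1$.
\end{itemize}
\end{thm}

In particular, the question above has a negative answer in every dimension $d\geq3$ (Corollary \ref{cor:diamond}). The categories we construct are twisted equivariant versions of the Kuznetsov component of the Fermat cubic in $\mathbb P^{3d-1}$.

The construction has a physical counterpart. For $d=3$, the numbers $q+2=2,3,4,5,6,8$ are the amounts of extended supersymmetry found in four-dimensional type II string theory \cite{FK}. Our categories correspond to Landau--Ginzburg orbifolds with discrete torsion, whose spectra were studied in \cite{IV,KS}.

\smallskip

The implication from (i) to (ii) follows from a general constraint on Hochschild numbers, proved in Section \ref{subsec:proof2}.

\begin{thm}\label{thm:cliff}
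Let $\kc$ be a connected Calabi--Yau category of dimension $d$ and irregularity $q$. Then
\[
\sum_k\dim\HH^k(\kc)\,t^k=(1+t)^q\,w(t),
\]
where $w$ is a palindromic polynomial of degree $2d-q$ with non-negative integer coefficients, and $w\equiv1 \bmod t^2$.
\end{thm}

The factor $(1+t)^q$ comes from the action of a Clifford algebra. For abelian varieties, this action and the underlying commutator pairing appear in \cite{GLO,Po}. The range of degrees in which Hochschild cohomology lives has been determined, for all smooth and proper Calabi--Yau dg categories, in \cite{BGW}.

\smallskip

Two limits should be stated. For $d\leq2$ we prove only the restrictions of Theorem \ref{thm:cliff}, and not that they are sharp. Moreover, our examples do not decide whether the Hodge numbers of \emph{varieties} are derived invariants.

Section \ref{sec:further} contains the consequences for Hodge diamonds, including an example of irregularity zero.

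We work over $\CC$. Admissible subcategories carry their natural dg enhancements. Functors and natural transformations are given by Fourier--Mukai kernels and their morphisms.

\section{Hochschild homology and autoequivalences}

In this section $\kc\subseteq\Db(X)$ is a connected Calabi--Yau category of dimension $d$, with Serre functor $S$. We first study the operators on Hochschild homology defined by $\HH^1(\kc)$. We then compute their anticommutators with their complex conjugates by means of a family of autoequivalences.

\subsection{Hochschild homology and semiregularity}

The endofunctors of $\kc$ form the admissible subcategory
\[
\kd:=\kc^\op\boxtimes\kc\subseteq\Db(X\times X),
\]
whose Serre functor is $F\mapsto S\circ F\circ S$ (see \cite{Ku1,To}). Let $P\in\kd$ be the kernel of the identity. We have
\[
\HH^k(\kc)=\Ext^k(P,P),\qquad \HH_k(\kc)=\Hom(\id,S[-k]).
\]
Hence $\HH^k(\kc)\cong\HH_{d-k}(\kc)$, and $\HH_d(\kc)$ is spanned by an isomorphism $\Omega\colon\id\to S[-d]$.

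By \cite[Thm.\ 1.2]{MS}, the Hochschild--Kostant--Rosenberg isomorphism, modified by $\sqrt{\mathrm{td}}$, identifies the action of a Fourier--Mukai functor on Hochschild homology with the action of the Mukai vector of its kernel on singular cohomology. Together with additivity \cite{Ku1}, this identifies $\HH_*(\kc)$ with the image $H=\bigoplus_kH_k$ of the idempotent of $H^*(X,\CC)$ defined by $P$. Here $H_k\subseteq\bigoplus_{i-j=k}H^{i,j}(X)$. The idempotent is rational, so
\begin{equation}\label{eq:conj}
\overline{H_k}=H_{-k}.
\end{equation}
In particular $H_k=0$ for $|k|>d$, and $H_d$, $H_{-d}$ are lines.

By the K\"unneth formula \cite[Lemma 2.1]{MS}, $\HH_*(\kd)=\HH_*(\kc^\op)\otimes\HH_*(\kc)$. Letting classes act as correspondences identifies this space with $\End(H)$, in such a way that
\begin{equation}\label{eq:kunneth}
\HH_{-k}(\kc^\op)\otimes\HH_l(\kc)=\Hom(H_k,H_l).
\end{equation}
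The Mukai pairing on $\HH_*(\kd)$ is, up to signs, the tensor product of the Mukai pairings of the two factors. Each of these pairs the degrees $k$ and $-k$ perfectly \cite{CW,Sh}.

We use two standard descriptions of the semiregularity map
\[
\sigma\colon\Ext^1(P,P)\longrightarrow\HH_{-1}(\kd)\subseteq\End(H)
\]
(see \cite{BF,Ca,CW}). First, with respect to Serre duality and the Mukai pairing, $\sigma$ is dual to evaluation at $P$,
\[
\mathrm{ev}\colon\HH_1(\kd)=\Hom(\id_\kd,S_\kd[-1])\longrightarrow\Hom(P,S_\kd P[-1]).
\]
Second, in the Hodge cohomology of $X\times X$ it is given by $\xi\mapsto\mathrm{tr}(\xi\circ\exp\At(P))\cdot\sqrt{\mathrm{td}}$. The Atiyah class is normalized here so that $\ch=\mathrm{tr}\exp\At$.

\begin{lem}\label{lem:sigma}
The maps
\[
\HH^1(\kc)\to\Hom(H_d,H_{d-1})\qquad\text{and}\qquad\HH^1(\kc)\to\Hom(H_{1-d},H_{-d})
\]
induced by $\sigma$ are bijective.
\end{lem}

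\begin{proof}
The target of $\mathrm{ev}$ is $\Hom(\id,S\circ S[-1])$. For $x\in\HH_k(\kc^\op)$ and $y\in\HH_{1-k}(\kc)$, the morphism $\mathrm{ev}(x\otimes y)$ is, up to sign, the horizontal composition of $x\colon\id\to S[-k]$ and $y\colon\id\to S[k-1]$. Composing with the isomorphism $\Omega$ on either side is bijective. So $\mathrm{ev}$ restricts to a bijection on each of
\[
\HH_d(\kc^\op)\otimes\HH_{1-d}(\kc)\qquad\text{and}\qquad\HH_{1-d}(\kc^\op)\otimes\HH_d(\kc).
\]
By \eqref{eq:kunneth}, the duals of these two bijections are the maps in the statement.
\end{proof}

\subsection{Families of autoequivalences}

Since $\kc$ is connected, its stack of autoequivalences is a $\GG_m$-gerbe over a group algebraic space $\Aut(\kc)$, locally of finite type (see \cite{TV} and \cite[Prop.\ 8.2]{HP}). The identity component $G$ of $\Aut(\kc)$ is a connected algebraic group with Lie algebra $\Ext^1(P,P)=\HH^1(\kc)$.

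A \emph{family} over a smooth variety $T$ is a $T$-point of this stack. It is given by a kernel $\ku\in\Db(X\times X\times T)$, and it induces a morphism $T\to\Aut(\kc)$. The gerbe property says two things. A morphism $T\to G$ comes from a family exactly when it pulls back the class $\alpha\in H^2_{\text{\'et}}(G,\GG_m)$ of the gerbe to zero. Two families inducing the same morphism differ by a line bundle on $T$.

Put $v(\ku):=\ch(\ku)\sqrt{\mathrm{td}(X\times X)}$. Suppose that $0\in T$ maps to the identity, and let $\kappa\colon T_0T\to\HH^1(\kc)$ be the differential there. For $\xi\in T_0T$, let $v(\ku)_\xi$ be the K\"unneth component of $v(\ku)$ in $H^*(X\times X)\otimes H^0(T,\Omega^1_T)$, evaluated on $\xi$. Restricting $\At(\ku)$ to the fibre over $0$ and contracting with $\xi$ gives the Kodaira--Spencer class $\kappa(\xi)$. Expanding $\mathrm{tr}\exp\At(\ku)$ therefore gives
\begin{equation}\label{eq:derivative}
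v(\ku)_\xi=\sigma(\kappa(\xi)),
\end{equation}
up to a non-zero constant which depends only on the normalizations.

\begin{prop}\label{prop:abelian}
The group $G$ is an abelian variety.
\end{prop}

\begin{proof}
Otherwise, by Chevalley's theorem, $G$ has a subgroup $T$ isomorphic to $\GG_a$ or $\GG_m$. As $H^2_{\text{\'et}}(T,\GG_m)=0$, the inclusion comes from a family $\ku$. The variety $T$ is open in $\mathbb A^1$, so the pull-back $K_0(X\times X)\to K_0(X\times X\times T)$ is surjective. Hence $v(\ku)$ is pulled back from $X\times X$. By \eqref{eq:derivative}, $\sigma$ vanishes on the Lie algebra of $T$, which contradicts Lemma \ref{lem:sigma}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cliff}}\label{subsec:proof2}

The group $H^2_{\text{\'et}}(G,\GG_m)$ is a quotient of $H^2(G,\mathbb Q/\mathbb Z)$. So it is torsion, and the multiplication map $[N]\colon G\to G$ acts on it by $N^2$. Choose $N>0$ with $[N]^*\alpha=0$, and a family $\ku$ over $G$ inducing $[N]$.

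Since $P\circ\ku\circ P\cong\ku$, the class $u:=v(\ku)$ is an even element of the $\mathbb Z/2$-graded tensor product $\End(H)\otimes H^*(G,\CC)$. It is rational, and its component in $\End(H)\otimes H^0(G,\CC)$ is the identity. Its component in $\End(H)\otimes H^1(G,\CC)$ is a linear map
\[
c\colon H_1(G,\CC)=V\oplus\overline V\longrightarrow\End(H),\qquad V:=T_0G,
\]
which commutes with complex conjugation. By \eqref{eq:derivative}, $c|_V$ is a non-zero multiple of $\sigma$. Thus $c(V)$ lowers the degree by one and, by \eqref{eq:conj}, $c(\overline V)$ raises it by one.

Let $\ku_1,\ku_2$ be the pull-backs of $\ku$ along the two projections $G\times G\to G$, and let $u_1,u_2$ be their classes. Since $G$ is commutative, the families $\ku_1\circ\ku_2$ and $\ku_2\circ\ku_1$ induce the same morphism to $G$. So they differ by a line bundle $L$ on $G\times G$. By Grothendieck--Riemann--Roch,
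\[
u_1u_2=u_2u_1\,\ch(L)\qquad\text{in }\End(H)\otimes H^*(G,\CC)\otimes H^*(G,\CC).
\]
Take the components in $\End(H)\otimes H^1\otimes H^1$. The operators $c(a)$ are odd, so the sign rule yields
\begin{equation}\label{eq:clifford}
c(a)c(b)+c(b)c(a)=Q(a,b)\,\id_H\qquad\text{for }a,b\in H_1(G,\CC),
\end{equation}
where $-Q$ is the component of $c_1(L)$ in $H^1\otimes H^1$. It follows that $Q$ is symmetric and, for degree reasons, that $V$ and $\overline V$ are isotropic.

We claim that $Q$ pairs $V$ and $\overline V$ perfectly. Let $\xi\in V$ be orthogonal to $\overline V$. For $\eta\in V$ we have $c(\overline\eta)\Omega\in H_{d+1}=0$, so \eqref{eq:clifford} gives $c(\overline\eta)c(\xi)\Omega=0$. Conjugating, we see that the vector
\[
y:=\overline{c(\xi)\Omega}\in H_{1-d}
\]
is killed by $c(\eta)$ for all $\eta\in V$. The second bijection in Lemma \ref{lem:sigma} gives $y=0$. The first one then gives $\xi=0$, which proves the claim.

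The Clifford algebra of $Q$ is therefore $\End(\bigwedge^*V)$, and $H$ is a module over it. Hence the action of $V$ defines a graded isomorphism
\[
\textstyle\bigwedge^*V\otimes W\cong H,\qquad W:=\bigcap_{\eta\in V}\ker c(\overline\eta).
\]
This is the required factorization, with $w(t)=\sum_k\dim(W\cap H_{d-k})\,t^k$. By \eqref{eq:conj}, $(1+t)^qw(t)$ is palindromic of degree $2d$, so $w$ is palindromic of degree $2d-q$. Finally, $(1+t)^qw(t)\equiv1+qt \bmod t^2$ by the definition of $q$, so $w\equiv1\bmod t^2$.\hfill$\Box$

\section{Twisted quotients of the Fermat cubic}

We now attach a Calabi--Yau category to a ternary code equipped with an alternating form. Its irregularity can be read off from the words of weight three, and suitable choices will prove Theorem \ref{thm:main}.

\subsection{The categorical setting}

Let $d\geq2$ and $n:=3d$. For $g,h\in\FF_3^n$ put $g\cdot h:=\sum g_ih_i$. Let $\wt(g)$ be the number of non-zero entries of $g$, and $\nu(g)$ the number of entries equal to $-1$. Write $\one_T$ for the characteristic vector of $T\subseteq\{1,\ldots,n\}$, and $\one:=(1,\ldots,1)$.

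\begin{definition}
A \emph{twisted code} is a pair $(C,\varepsilon)$, where $C\subseteq\FF_3^n$ is a subspace with $\one\in C\subseteq\one^\perp$, and $\varepsilon$ is an alternating bilinear form on $C$ with $\varepsilon(\one,-)=0$.
\end{definition}

Given such a pair, choose a complement $B$ of $\FF_3\one$ in $C$. Let $K$ be the set $\FF_3\times B$ with the product
\[
(s,g)(t,h):=(s+t-\varepsilon(g,h),\,g+h).
\]
This is a central extension of $B$ by $\FF_3$, with commutator $-2\varepsilon=\varepsilon$. Fix a primitive cube root of unity $\omega$, and let $(s,g)$ multiply the coordinate $x_i$ by $\omega^{g_i}$. This linear action has determinant one and preserves $f:=x_1^3+\cdots+x_n^3$. In particular, $K$ acts on the cubic $Y:=\{f=0\}\subseteq\mathbb P^{n-1}$.

The Kuznetsov component $\ka:=\langle\ko_Y,\ldots,\ko_Y(n-4)\rangle^\perp$ is Calabi--Yau of dimension $d$ \cite{Ku2}. By \cite{El}, the equivariant derived category $\Db_K(Y)$ has a semiorthogonal decomposition into the equivariant category $\ka^K$ and $n-3$ copies of $\Db(\mathrm{Rep}\,K)$. The central subgroup $\FF_3$ acts trivially on $Y$. So there is an orthogonal decomposition
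\[
\Db_K(Y)=\mathrm D_0\oplus\mathrm D_1\oplus\mathrm D_2,
\]
where $s\in\FF_3$ acts on the objects of $\mathrm D_a$ by $\omega^{as}$. We set
\[
\kc(C,\varepsilon):=\ka^K\cap\mathrm D_1.
\]

We will use three known results.
\begin{itemize}
\item[(a)] The derived category of a smooth and proper Deligne--Mumford stack with projective coarse space is admissible in that of a smooth projective variety \cite{BLS}.
\item[(b)] If a finite group $\Gamma$ acts on a smooth projective variety $Y$, then
\[
\HH_*(\Db_\Gamma(Y))\cong\bigoplus_\gamma\HH_*(Y^\gamma)^{Z(\gamma)},
\]
where $\gamma$ runs over representatives of the conjugacy classes and $Z(\gamma)$ is the centralizer \cite{Ba,ACH}.
\item[(c)] The primitive cohomology of the Fermat cubic in $z$ variables has a basis indexed by the vectors $b\in\{1,2\}^z$ whose sum is a multiple $3a$ of three. The class indexed by $b$ has Hodge type $(z-1-a,a-1)$, and the substitution $x_i\mapsto\omega^{h_i}x_i$ multiplies it by $\omega^{b\cdot h}$. This is Griffiths' description by residues \cite{Gr}.
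\end{itemize}
Viewing $b$ in $\FF_3^z$, we have $3a=z+\nu(b)$. So the class in (c) has Hochschild degree $z-2a=(z-2\nu(b))/3$.

\begin{prop}\label{prop:count}
The category $\kc=\kc(C,\varepsilon)$ is a connected Calabi--Yau category of dimension $d$. For $k\neq d$, the dimension of $\HH^k(\kc)$ is the number of pairs $(g,b)\in C\times\FF_3^n$ with complementary supports such that
\begin{equation}\label{eq:pairs}
\wt(g)+2\nu(b)=3k\qquad\text{and}\qquad b\cdot h=\varepsilon(g,h)\ \text{ for all }h\in C.
\end{equation}
\end{prop}

\begin{proof}
By (a), applied to $[Y/K]$, the category $\kc$ is admissible in the derived category of a smooth projective variety.

The Serre functor of $\ka$ commutes canonically with autoequivalences, and its lift to $\ka^K$ is the Serre functor of $\ka^K$. An isomorphism $\id\to S_\ka[-d]$ descends to $\ka^K$ when it is $K$-invariant (see \cite{BO}). By (c), $\HH_d(\ka)=\HH_d(Y)$ is spanned by the class with $b=\one$, which is invariant because $C\subseteq\one^\perp$. Hence $\ka^K$ and its orthogonal summand $\kc$ have Serre functor $[d]$.

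Fix $k\neq d$ and put $l:=d-k\neq0$. The category $\Db(\mathrm{Rep}\,K)$ has Hochschild homology in degree zero only, so $\HH^k(\kc)\cong\HH_l(\mathrm D_1)$. Moreover $\mathrm D_0=\Db_B(Y)$, and duality gives $\mathrm D_2\cong\mathrm D_1^\op$. Thus
\begin{equation}\label{eq:half}
2\dim\HH^k(\kc)=\dim\HH_l(\Db_K(Y))-\dim\HH_l(\Db_B(Y)).
\end{equation}
For $g\in B$ and a linear form $\chi$ on $B$, let $\mu(g,\chi)$ be the multiplicity of the character $\omega^\chi$ in $\HH_l(Y^g)$. Write $\varepsilon_g:=\varepsilon(g,-)$. We compute the right-hand side of \eqref{eq:half} by (b).

If $\varepsilon_g=0$, the three lifts of $g$ to $K$ are central, and they contribute $3\mu(g,0)$ to the first term. If $\varepsilon_g\neq0$, they form one conjugacy class, whose centralizer maps onto $\ker\varepsilon_g$. This class contributes $\mu(g,0)+\mu(g,\varepsilon_g)+\mu(g,-\varepsilon_g)$. In both cases $g$ contributes $\mu(g,0)$ to the second term, and the difference is $\mu(g,\varepsilon_g)+\mu(g,-\varepsilon_g)$. Since $Y^g=Y^{-g}$, we obtain
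\[
\dim\HH^k(\kc)=\sum_{g\in B}\mu(g,\varepsilon_g).
\]

For $g\in B$, the fixed locus $Y^g$ is the disjoint union, over $g'\in g+\FF_3\one$, of the Fermat cubics in the variables $x_i$ with $g'_i=0$. Each of them is preserved by $B$, and its non-primitive cohomology has Hochschild degree zero. Also $\varepsilon_{g'}=\varepsilon_g$. The formula now follows from (c) with $z=3d-\wt(g')$. The requirement in (c) that the sum of $b$ be divisible by three is the case $h=\one$ of \eqref{eq:pairs}.

Finally, \eqref{eq:pairs} has no solution for $k<0$ and has the single solution $(0,\one)$ for $k=0$. So $\kc$ is connected.
\end{proof}

\subsection{Signed triples and the proof of Theorem \ref{thm:main}}\label{subsec:proof1}

A \emph{signed triple} of $(C,\varepsilon)$ is a pair $(T,s)$, where $T\subseteq\{1,\ldots,n\}$ has three elements and $s=\pm1$, such that
\[
\one_T\in C\qquad\text{and}\qquad\varepsilon(\one_T,h)=s\,(\one_T\cdot h)\ \text{ for all }h\in C.
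\]

\begin{lem}\label{lem:triples}
The irregularity of $\kc(C,\varepsilon)$ is the number of signed triples.
\end{lem}

\begin{proof}
Take $k=1$ in \eqref{eq:pairs}. Then $\wt(g)$ is $1$ or $3$, and the first case is excluded by $g\in\one^\perp$. Three non-zero elements of $\FF_3$ with sum zero are equal. So $g=-s\one_T$ for a unique pair $(T,s)$. As $\nu(b)=0$, we have $b=\one-\one_T$. The remaining condition reads $-\one_T\cdot h=-s\,\varepsilon(\one_T,h)$ for all $h\in C$.
\end{proof}

Divide the coordinates into $d$ consecutive blocks $T_1,\ldots,T_d$ of size three. Put $u_j:=\one_{T_j}$, and let $U$ be the span of the $u_j$. Notice that $u_i\cdot u_j=0$ for all $i,j$.

Let $\lambda,\rho\in\FF_3^d$ be two vectors, each with sum zero. Define $m,e\in\FF_3^d$ by
\[
m-e=\lambda,\qquad m+e=\rho.
\]
Let $h\in\FF_3^n$ have $j$-th block $(m_j,0,0)$ if $m_j\neq0$, and $(1,-1,0)$ if $m_j=0$. In both cases $u_j\cdot h=m_j$. Set
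\[
C:=U\oplus\FF_3h,\qquad\varepsilon(u_i,u_j):=0,\qquad\varepsilon(u_j,h):=e_j.
\]
Since $m$ and $e$ have sum zero, this is a twisted code. We denote the corresponding category by $\kc_{\lambda,\rho}$, and we write $z(\lambda)$ for the number of zero entries of $\lambda$.

\begin{lem}\label{lem:family}
If $d\geq4$, or if $d=3$ and $\lambda+\rho$ has a zero entry, then
\[
q(\kc_{\lambda,\rho})=z(\lambda)+z(\rho).
\]
\end{lem}

\begin{proof}
A word of $C\setminus U$ is non-constant on every block, so it has weight at least one there. On a block with $m_j=0$ it is a permutation of $(1,-1,0)$, so it has weight two. Since $m=-(\lambda+\rho)$, the assumption implies that such a word has weight at least four. Hence the only words of weight three are the $\pm u_j$.

The pair $(T_j,+1)$ is a signed triple if and only if $e_j=m_j$, that is $\lambda_j=0$. The pair $(T_j,-1)$ is one if and only if $e_j=-m_j$, that is $\rho_j=0$. Now apply Lemma \ref{lem:triples}.
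\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}.}
Assume (i), and let $w$ be as in Theorem \ref{thm:cliff}. Its degree $2d-q$ is non-negative. If this degree were one, then $w=1+t$ by palindromy, contradicting $w\equiv1\bmod t^2$. This proves (ii).

Conversely, assume (ii). By juxtaposing copies of $(1,-1)$, $(1,1,1)$ and $(0)$, we obtain vectors in $\FF_3^d$ with sum zero and with any prescribed number of zero entries in $\{0,\ldots,d-2\}\cup\{d\}$. The sums of two such numbers form the set
\[
\{0,\ldots,2d-4\}\cup\{d,\ldots,2d-2\}\cup\{2d\}.
\]
For $d\geq4$ this set contains $q$, and Lemma \ref{lem:family} gives (i).

For $d=3$, the same lemma applies to the following choices:
\[
\begin{array}{c|ccccc}
q&0&1&2&4&6\\ \hline
\lambda&(1,1,1)&(1,1,1)&(1,-1,0)&(0,0,0)&(0,0,0)\\
\rho&(-1,-1,-1)&(1,-1,0)&(1,-1,0)&(1,-1,0)&(0,0,0)
\end{array}
\]

It remains to treat $d=q=3$. Let $C:=U\oplus\FF_3h\oplus\FF_3h'$, where
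\[
h:=(1,0,0\mid1,0,0\mid1,0,0),\qquad h':=(0,1,0\mid0,-1,0\mid0,1,-1).
\]
Define $\varepsilon$ by $\varepsilon(u_j,g):=u_j\cdot g$ for all $g\in C$, and $\varepsilon(h,h'):=1$. We have $C\subseteq\one^\perp$, and hence $\varepsilon(\one,-)=0$. So this is a twisted code.

On each block, the restrictions of $\one$, $h$ and $h'$ are linearly independent. Thus a word $g\in xh+yh'+U$ with $(x,y)\neq(0,0)$ is non-zero on every block. If $\wt(g)=3$, then $g$ has weight one on every block, so its block sums $x+y$, $x-y$ and $x$ are all non-zero. This forces $y=0$, and then $g=\pm h$. The only candidates for signed triples are therefore the three blocks and the support of $h$.

Each $(T_j,+1)$ is a signed triple by construction. No $(T_j,-1)$ is one, because $u_j\cdot h=1$. The support of $h$ gives none, because $h\cdot h'=0$ while $\varepsilon(h,h')=1$. By Lemma \ref{lem:triples}, the irregularity is three.\hfill$\Box$

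\begin{remark}
The construction does not give $q=2$ for $d=2$. For $\lambda=(0,0)$ and $\rho=(1,-1)$, the words $h+u_1$ and $-h+u_2$ have weight three and define two further signed triples. The irregularity is then four, as for an abelian surface.
\end{remark}

\section{Further examples and consequences}\label{sec:further}

\subsection{Hodge diamonds}

Let $\kc$ be a Calabi--Yau category of dimension $d$. By a \emph{Hodge diamond} for $\kc$ we mean integers $h^{i,j}$, for $0\leq i,j\leq d$, such that
\[
h^{i,j}=h^{j,i}=h^{d-i,d-j}\qquad\text{and}\qquad\sum_{i-j=k}h^{i,j}=\dim\HH_k(\kc).
\]

\begin{cor}\label{cor:diamond}
For every $d\geq3$ there is a connected Calabi--Yau category of dimension $d$ which admits no Hodge diamond.
\end{cor}

\begin{proof}
The involution $(i,j)\mapsto(d-j,d-i)$ preserves both $i-j$ and $h^{i,j}$. It has no fixed point with $i-j\not\equiv d\bmod2$. So, if a Hodge diamond exists, then $\HH^k(\kc)\cong\HH_{d-k}(\kc)$ has even dimension for every odd $k$. Theorem \ref{thm:main} provides a category with $\dim\HH^1=1$.
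\end{proof}

Assuming that the irregularity vanishes does not repair this.

\begin{ex}
Take $d=6$, $\lambda=(-1,\ldots,-1)$ and $\rho=(1,1,1,-1,-1,-1)$. By Lemma \ref{lem:family}, $\HH^1(\kc_{\lambda,\rho})=0$. We claim that $\dim\HH^3(\kc_{\lambda,\rho})=85$, so that $\kc_{\lambda,\rho}$ has no Hodge diamond.

Here $m=(0,0,0,-1,-1,-1)$ and $e=(1,1,1,0,0,0)$. We count the solutions of \eqref{eq:pairs} with $\wt(g)+2\nu(b)=9$. If $g\notin U$, then $\wt(g)\geq9$. So equality holds, $\nu(b)=0$, and $g$ has weight one on $T_4$. This gives $b\cdot u_4=2$, whereas $\varepsilon(g,u_4)=0$. Hence $g\in U$.

The conditions $b\cdot u_j=0$ now force $b$ to be constant on each block. On $T_j$, the pair $(g,b)$ thus takes one of the four values
\[
(0,1),\qquad(-1,0),\qquad(1,0),\qquad(0,-1).
\]
These contribute $0,3,3,6$ to $\wt(g)+2\nu(b)$. They contribute $0,-\lambda_j,-\rho_j,-\lambda_j-\rho_j$ to $(b-\one)\cdot h-\varepsilon(g,h)$, which has to vanish. So the solutions correspond to the choices of three of the twelve entries of $\lambda$ and $\rho$ with sum zero. Nine entries equal $-1$ and three equal $1$, which gives $\binom93+\binom33=85$.
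\end{ex}

\subsection{Dimension three}

When $2d-q\leq3$, the polynomial $w$ of Theorem \ref{thm:cliff} is determined by its degree: it is $1$, $1+t^2$ or $1+t^3$. Together with Theorem \ref{thm:main}, this gives a complete list for three-dimensional categories of large irregularity.

\begin{cor}
A sequence occurs as $(\dim\HH^0,\ldots,\dim\HH^6)$ for a connected Calabi--Yau category of dimension three and irregularity at least three if and only if it is one of
\[
(1,3,3,2,3,3,1),\qquad(1,4,7,8,7,4,1),\qquad(1,6,15,20,15,6,1).
\]
\end{cor}

Only the last of these is realized by a threefold with trivial canonical bundle. Hochschild numbers are constant in smooth and proper families of admissible subcategories \cite{Pe}. So the categories realizing the first two sequences are not deformations of the derived category of such a threefold.

\begin{thebibliography}{99}

\bibitem{Ab1} R.\ Abuaf, \emph{Hodge numbers and Hodge structures for Calabi--Yau categories of dimension three}, preprint (2018).

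\bibitem{Ab2} R.\ Abuaf, \emph{Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers}, arXiv:2609.08917.

\bibitem{ACH} D.\ Arinkin, A.\ C\u ald\u araru, M.\ Hablicsek, \emph{Formality of derived intersections and the orbifold HKR isomorphism}, J.\ Algebra 540 (2019).

\bibitem{Ba} V.\ Baranovsky, \emph{Orbifold cohomology as periodic cyclic homology}, Internat.\ J.\ Math.\ 14 (2003).

\bibitem{Be} A.\ Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J.\ Differential Geom.\ 18 (1983).

\bibitem{BO} T.\ Beckmann, G.\ Oberdieck, \emph{On equivariant derived categories}, Eur.\ J.\ Math.\ 9 (2023).

\bibitem{BLS} D.\ Bergh, V.\ Lunts, O.\ Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math.\ 22 (2016).

\bibitem{BGW} C.\ Brav, Y.\ Gao, Z.\ Wang, \emph{Calabi--Yau dimension and Hochschild traces}, arXiv:2612.28036.

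\bibitem{BF} R.-O.\ Buchweitz, H.\ Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math.\ 137 (2003).

\bibitem{Ca} A.\ C\u ald\u araru, \emph{The Mukai pairing, II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv.\ Math.\ 194 (2005).

\bibitem{CW} A.\ C\u ald\u araru, S.\ Willerton, \emph{The Mukai pairing, I: a categorical approach}, New York J.\ Math.\ 16 (2010).

\bibitem{El} A.\ Elagin, \emph{Descent theory for semiorthogonal decompositions}, Sb.\ Math.\ 203 (2012).

\bibitem{FK} S.\ Ferrara, C.\ Kounnas, \emph{Extended supersymmetry in four-dimensional type II strings}, Nuclear Phys.\ B 328 (1989).

\bibitem{GLO} V.\ Golyshev, V.\ Lunts, D.\ Orlov, \emph{Mirror symmetry for abelian varieties}, J.\ Algebraic Geom.\ 10 (2001).

\bibitem{Gr} P.\ Griffiths, \emph{On the periods of certain rational integrals, I, II}, Ann.\ of Math.\ 90 (1969).

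\bibitem{HP} J.\ Hotchkiss, A.\ Perry, \emph{The period-index conjecture for abelian threefolds and Donaldson--Thomas theory}, preprint (2024).

\bibitem{IV} K.\ Intriligator, C.\ Vafa, \emph{Landau--Ginzburg orbifolds}, Nuclear Phys.\ B 339 (1990).

\bibitem{Ko} A.\ Konovalov, \emph{Du Bois cohomology of noncommutative spaces and the Hodge numbers invariance conjecture for singular varieties}, arXiv:2611.01508.

\bibitem{KS} M.\ Kreuzer, H.\ Skarke, \emph{Landau--Ginzburg orbifolds with discrete torsion}, Modern Phys.\ Lett.\ A 10 (1995).

\bibitem{Ku1} A.\ Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem{Ku2} A.\ Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J.\ Reine Angew.\ Math.\ 753 (2019).

\bibitem{MS} E.\ Macr\`i, P.\ Stellari, \emph{Infinitesimal derived Torelli theorem for K3 surfaces}, with an appendix by S.\ Mehrotra, Int.\ Math.\ Res.\ Not.\ (2009).

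\bibitem{Pe} A.\ Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compositio Math.\ 158 (2022).

\bibitem{Po} A.\ Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier--Mukai transform}, Math.\ Res.\ Lett.\ 3 (1996).

\bibitem{Sh} D.\ Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc.\ London Math.\ Soc.\ 106 (2013).

\bibitem{To} B.\ To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent.\ Math.\ 167 (2007).

\bibitem{TV} B.\ To\"en, M.\ Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 40 (2007).

\end{thebibliography}

\end{document}
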